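\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ic}[1]{\mathbb{I}\{#1\}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\kl}{kl}

\title{Successive Sampling Dominates Sampling with Replacement\\
in Variance and in Exponential Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Successive sampling draws units one at a time, without replacement, with probabilities proportional to fixed weights. For equal weights, Hoeffding showed that sample sums inherit the variance and exponential bounds of sampling with replacement. For unequal weights, inclusions can be positively correlated. The known exponential comparison then covers only the upper tail, and only when weights and values are ordered in the same way.

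We remove these restrictions. For all weights, values and sample sizes, the moment generating function of the sample sum is at most that of sampling with replacement with the same expected counts. The Horvitz--Thompson estimator is never less efficient than the corresponding Hansen--Hurwitz estimator, and we give an explicit lower bound on the gain. The matrix Chernoff and Bernstein inequalities hold with the constants of the independent case.

The exponential bounds extend to greedy sampling from any matroid. As an application, we obtain Chernoff bounds and a bound on edge correlations for random minimum spanning trees of arbitrary graphs.

\medskip\noindent\textbf{Keywords:} Successive Sampling, Horvitz--Thompson Estimator, Concentration Inequalities, Random Matrices, Minimum Spanning Trees
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper extends Hoeffding's exponential comparison of sampling with and without replacement to arbitrary sampling weights. It makes three contributions. We prove that successive sampling is at least as efficient as sampling with replacement at every sample size. We prove the same comparison for all exponential moments, together with a version for sums of matrices. Finally, we show that these comparisons survive when the sample must obey a matroid constraint.

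The efficiency question dates from the start of unequal probability sampling \citep{Narain1951,Horvitz1952,Yates1953}. A design that never repeats a unit need not beat independent draws, so the question has been studied one design at a time. It has a positive answer for Sampford sampling \citep{Gabler1981}, conditional Poisson sampling \citep{Qualite2008} and pivotal sampling \citep{Chauvet2017}, and \citet{Gabler1984} gives a general sufficient condition. For successive sampling, samples of size two were treated by \citet{Rao1963}, and there is a large-sample theory \citep{Rosen1972,Hajek1981}. We are not aware of an earlier proof for all sample sizes, or of any exponential comparison that allows arbitrary weights and values.

Two obstacles stand in the way. First, the inclusion probabilities of successive sampling have no convenient closed form. Second, including one unit can make another more likely \citep{Alexander1989}, which rules out arguments based on negative dependence. We get past both with an identity for the effect of a single draw on the expected remainder of the sample.

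The rest of Section~\ref{sec:intro} sets up notation and reviews the known comparisons. Section~\ref{sec:approach} presents the identity and the main theorems. Section~\ref{sec:example} works through an example with positive correlation, and Section~\ref{sec:application} treats minimum spanning trees. Section~\ref{sec:discussion} describes what remains open. Proofs are in the Appendix.

\subsection{Language and Notation of Survey Sampling}
Let $U$ be a population of $N$ units with weights $w_i>0$, and write $w(C)=\sum_{i\in C}w_i$. Fix $1\le n\le N$. A \emph{successive sample} $I_1,\dots,I_n$ is drawn according to
\[
\PP(I_k=i\mid I_1,\dots,I_{k-1})=\frac{w_i}{w(U\setminus\{I_1,\dots,I_{k-1}\})},
\qquad i\notin\{I_1,\dots,I_{k-1}\}.
\]
Equivalently, give the units independent exponential clocks with rates $w_i$ and keep the first $n$ to ring. Put $S=\{I_1,\dots,I_n\}$. The inclusion probabilities $\pi_i=\PP(i\in S)$ sum to $n$.

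The benchmark consists of independent draws $J_1,\dots,J_n$ with $\PP(J_k=i)=\pi_i/n$, so that each unit has the same expected count under both schemes. For real values $a_i$, define
\[
Z=\sum_{i\in S}a_i,\qquad Z^*=\sum_{k=1}^n a_{J_k}.
\]
Both sums have mean $\mu=\sum_i\pi_ia_i$, and
\begin{equation}\label{eq:vstar}
\Var(Z^*)=\sum_i\pi_i(a_i-\mu/n)^2 .
\end{equation}
When $a_i=y_i/\pi_i$, the sum $Z$ is the estimator of $\sum_iy_i$ due to \citet{Horvitz1952}, and $Z^*$ is the estimator of \citet{Hansen1943}.

\subsection{Comparisons with Independent Draws}
For equal weights, \citet{Hoeffding1963} proved that $\E\phi(Z)\le\E\phi(Z^*)$ for every convex $\phi$. \citet{Gross2010} carried his argument over to matrices.

The closest work on unequal weights is by \citet{BenHamou2018}. They compare $Z$ with independent draws proportional to $w$, and prove domination for increasing convex functions when the $a_i$ are ordered in the same way as the $w_i$. The two sums then generally have different means, and only upper tails are compared. For general values they prove a sub-Gaussian bound with variance proxy of order $n(\max_ia_i-\min_ia_i)^2$, which improves when $n$ is close to $N$ and the weights are comparable. That proxy can be much larger than \eqref{eq:vstar}, for instance when $Z$ counts the members of a rare subgroup.

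Another line of work derives concentration from structural assumptions on the law of $S$. \citet{Pemantle2014} and \citet{Kyng2018} treat strongly Rayleigh measures, a class that excludes positive correlations. \citet{Kaufman2022} assume a bound on pairwise influences, and this bound enters their exponent.

We borrow three ideas from this literature. Constructing the sample from an independent sequence is the coupling used by \citet{BenHamou2018}. Controlling a martingale increment by the exchange of one element is central in \citet{Pemantle2014}. Using the concavity theorem of \citet{Lieb1973} to handle random matrices is due to \citet{Tropp2012}. The step we add is to identify the law of the exchanged element as a mixture of conditional distributions.

\section{Proposed Approach}\label{sec:approach}

\subsection{Parametrization of the Design}
The argument is no longer in a more general setting, so we describe that setting first. Let $U$ carry a matroid of rank $n\ge1$ with closure operator $\cl$. A \emph{flat} is a set $F$ with $\cl(F)=F$, and we write $F+i=\cl(F\cup\{i\})$. The exchange axiom gives, for every flat $F$,
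\begin{equation}\label{eq:exchange}
j\in(F+i)\setminus F\quad\Longrightarrow\quad F+j=F+i .
\end{equation}

The \emph{greedy design} starts at $F_0=\cl(\emptyset)$. At step $k$ it draws $I_k$ from $U\setminus F_{k-1}$ with probability proportional to weight, and sets $F_k=F_{k-1}+I_k$. It stops after $n$ steps, at $F_n=U$. We define $S$, $\pi_i$, $Z$ and $Z^*$ as before, and call the sets $L_k=F_k\setminus F_{k-1}$ the \emph{layers} of the run.

Successive sampling is the greedy design of the uniform matroid. In that matroid, sets with fewer than $n$ elements are flats, and all other sets have closure $U$. Its layers are
\begin{equation}\label{eq:layers}
L_k=\{I_k\}\quad(k<n),\qquad L_n=U\setminus\{I_1,\dots,I_{n-1}\}.
\end{equation}

The design can also be started at any flat $F$. We write $\PP_F$ and $\E_F$ for such a run, with $S$ containing only the new draws, and put $\pi_j^F=\PP_F(j\in S)$. Its first draw equals $i\notin F$ with probability $p_i^F=w_i/w(U\setminus F)$. Its layers partition $U\setminus F$, and $L(i)$ denotes the layer containing $i$. For a scalar or matrix function $b$ on $U$, let
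\[
\bar b(L)=\frac{1}{w(L)}\sum_{j\in L}w_jb_j .
\]

\subsection{The Effect of One Draw}
Forcing unit $i$ to be drawn first removes exactly one draw from the rest of the run. The next lemma gives the law of that draw.

\begin{lemma}\label{lem:exchange}
For every flat $F$, every $i\notin F$ and every scalar or matrix function $b$,
\begin{equation}\label{eq:identity}
\sum_j\pi_j^{F+i}b_j=\sum_j\pi_j^Fb_j-\E_F\big[\bar b(L(i))\big].
\end{equation}
\end{lemma}

The proof is in Section~\ref{pf:exchange}. For a fixed partition into layers, $i\mapsto\bar b(L(i))$ is a conditional expectation of $b$ under $p^F$, which is also the law of the first draw. We can therefore fix the layers, by Jensen's inequality, and work within one layer at a time. The distribution of the layers never has to be computed.

\subsection{Estimation}
Our first theorem answers the efficiency question. Let $\pi_i^-$ be the probability that $i$ is among the first $n-1$ draws, and let
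\[
g(x)=x+(1-x)\log(1-x)\ \ge\ x^2/2,\qquad 0\le x<1 .
\]

\begin{theorem}\label{thm:variance}
Under successive sampling, for all weights, all $1\le n\le N$ and all real values $a_i$,
\begin{equation}\label{eq:fpc}
\Var(Z)\le\min_{c\in\mathbb{R}}\sum_i\{\pi_i-g(\pi_i^-)\}(a_i-c)^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:gain}
\Var(Z)\le\Var(Z^*)-\frac12\sum_i(\pi_i^-)^2(a_i-\mu/n)^2 .
\end{equation}
\end{theorem}

See Section~\ref{pf:variance} for the proof. For $n\ge2$, the Horvitz--Thompson estimator is thus strictly more efficient than the Hansen--Hurwitz estimator unless $y_i$ is proportional to $\pi_i$. In that case both variances are zero. The term $g(\pi_i^-)$ acts as a finite population correction for each unit.

\subsection{Tail Properties}
We now state the main result. All matrices are Hermitian of size $d\times d$.

\begin{theorem}\label{thm:main}
Consider successive sampling with arbitrary weights, or more generally any greedy design. For all real values $a_i$ and every $\theta\in\mathbb{R}$,
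\begin{equation}\label{eq:mgf}
\E e^{\theta Z}\le\Big(\frac1n\sum_i\pi_ie^{\theta a_i}\Big)^n=\E e^{\theta Z^*}.
\end{equation}
For all matrices $H$ and $A_i$,
\begin{equation}\label{eq:trace}
\E\tr\exp\Big(H+\sum_{i\in S}A_i\Big)\le\tr\exp\Big(H+\sum_i\pi_i(e^{A_i}-\Id)\Big).
\end{equation}
\end{theorem}

The proof is in Section~\ref{pf:main}. The comparison \eqref{eq:mgf} is sharp. If every unit is split into $m$ copies of equal weight and value, the drawn values become independent as $m\to\infty$, and the ratio of the two sides tends to one. In the terminology of \citet{Anari2022}, \eqref{eq:mgf} says that the law of $S$ is entropically independent.

The standard tail bounds follow with their usual constants. Write
\[
\kl(u,v)=u\log\frac uv+(1-u)\log\frac{1-u}{1-v},\qquad
h(\epsilon)=(1+\epsilon)\log(1+\epsilon)-\epsilon .
\]

\begin{corollary}\label{cor:tails}
The following hold in the setting of Theorem~\ref{thm:main}.
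\begin{enumerate}
\item Suppose $0\le a_i\le1$ and $0<\mu<n$. Then $\exp\{-n\kl(u,\mu/n)\}$ bounds $\PP(Z\ge nu)$ for $\mu/n\le u\le1$, and bounds $\PP(Z\le nu)$ for $0\le u\le\mu/n$.

\item Let $X_i$ be matrices and put $M=\sum_i\pi_iX_i$. Suppose $\|X_i-M/n\|\le R$ in operator norm, where $R>0$, and let $\sigma^2=\|\sum_i\pi_i(X_i-M/n)^2\|$. For $t>0$,
\[
\PP\Big(\Big\|\sum_{i\in S}X_i-M\Big\|\ge t\Big)\le2d\exp\Big(-\frac{t^2}{2\sigma^2+2Rt/3}\Big).
\]

\item Suppose instead that $0\preceq X_i\preceq R\,\Id$, and let $\mu_{\min},\mu_{\max}$ be the extreme eigenvalues of $M$. Then
\begin{align*}
\PP\Big\{\lambda_{\max}\Big(\sum_{i\in S}X_i\Big)\ge(1+\epsilon)\mu_{\max}\Big\}
&\le d\,e^{-h(\epsilon)\mu_{\max}/R},&&\epsilon>0,\\
\PP\Big\{\lambda_{\min}\Big(\sum_{i\in S}X_i\Big)\le(1-\epsilon)\mu_{\min}\Big\}
&\le d\,e^{-h(-\epsilon)\mu_{\min}/R},&&0<\epsilon<1 .
\end{align*}
\end{enumerate}
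\end{corollary}

For $d=1$, part 2 is a two-sided Bernstein inequality for the Horvitz--Thompson estimator, with variance term \eqref{eq:vstar}.

Part 3 applies to subsampling the rows of a regression. Suppose $x_i\in\mathbb{R}^d$ satisfy $\sum_ix_ix_i^{\top}=\Id$, and that a successive sample has $\pi_i\ge\kappa\|x_i\|^2$ for some $\kappa>0$. Since $h(\pm\epsilon)\ge\epsilon^2/3$ for $0<\epsilon<1$, all eigenvalues of $\sum_{i\in S}x_ix_i^{\top}/\pi_i$ lie within $\epsilon$ of one with probability at least $1-2de^{-\kappa\epsilon^2/3}$.

\section{Exact Calculations}\label{sec:example}
We illustrate Theorem~\ref{thm:variance} in a population where negative correlation fails. Take two heavy units of weight $2$ and $m$ light units of weight $1/m$, and let $m\to\infty$. Let $Z$ count the heavy units in the sample.

In the limit, the light clocks form a Poisson process of rate one, so both heavy units are omitted with probability $5^{-n}$. A given heavy unit is omitted if it is preceded by at least $n$ light units, or by exactly $n-1$ light units and the other heavy unit. This has probability
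\[
q=3^{-n}+(2\cdot3^{-n}-2\cdot5^{-n})=3^{-(n-1)}-2\cdot5^{-n}.
\]
The two inclusion indicators therefore have covariance $5^{-n}-q^2$, and $\Var(Z)=2q+2\cdot5^{-n}-4q^2$.

\begin{table}[ht]
\centering
\caption{Variance of the Number of Heavy Units}\label{tab:example}
\begin{tabular}{rrrrrr}
\hline
$n$ & Inclusion probability & Covariance & $\Var(Z)$ & Bound \eqref{eq:fpc} & $\Var(Z^*)$\\
\hline
1 & 0.400 & $-0.16000$ & 0.160 & 0.160 & 0.160\\
2 & 0.747 & $-0.02418$ & 0.330 & 0.365 & 0.378\\
3 & 0.905 & $-0.00105$ & 0.170 & 0.547 & 0.718\\
4 & 0.966 & $0.00046$ & 0.066 & 0.447 & 0.999\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:example} evaluates these formulas. At $n=4$ the covariance is positive, so $Z$ is more variable than a sum of independent Bernoulli variables with the same inclusion probabilities. Independent inclusion thus cannot replace sampling with replacement as the benchmark in either theorem.

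\section{Application}\label{sec:application}
Let $G$ be a finite connected graph with $n+1$ vertices and no loops. Give its edges independent costs that are either exponential with arbitrary rates, or identically distributed with a continuous law. Let $\mathcal{T}$ be the spanning tree of least total cost. Unlike the edges of a uniform spanning tree, two edges of $\mathcal{T}$ can be positively correlated \citep{Lyons2006}. The usual route from negative correlation to Chernoff bounds is therefore unavailable.

Only the order of the costs matters, so we may take them to be exponential. Kruskal's algorithm repeatedly adds the cheapest edge that does not close a cycle. By lack of memory, each new edge is chosen from the eligible edges with probability proportional to its rate. This is the greedy design of the graphic matroid, and Theorem~\ref{thm:main} applies.

\begin{corollary}\label{cor:mst}
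Let $C$ be a nonempty set of edges and put $\mu=\E|\mathcal{T}\cap C|$. For $0<\epsilon<1$,
\[
\Var\big(|\mathcal{T}\cap C|\big)\le\mu\Big(1-\frac\mu n\Big),\qquad
\PP\big(\big||\mathcal{T}\cap C|-\mu\big|\ge\epsilon\mu\big)\le2e^{-\epsilon^2\mu/3}.
\]
For any two distinct edges $e$ and $f$,
\begin{equation}\label{eq:pair}
\PP(e,f\in\mathcal{T})\le2\Big(1-\frac1n\Big)\PP(e\in\mathcal{T})\,\PP(f\in\mathcal{T}).
\end{equation}
\end{corollary}

The tail bound covers vertex degrees and the number of tree edges across any cut, and it depends on the graph only through $\mu$. The proof, in Section~\ref{pf:mst}, works for every greedy design. \citet{Huh2022} obtained the same constant as in \eqref{eq:pair} for a different law, under which a basis has probability proportional to the product of its weights.

\section{Discussion and Conclusion}\label{sec:discussion}
Any variance or exponential moment bound for a sum of independent draws with probabilities $\pi_i/n$ remains valid for the successive sample. The weights may be arbitrarily uneven, and they need not be related to the values being summed.

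The results have three limits. First, they are stated in terms of the inclusion probabilities $\pi_i$, which are generally not proportional to the weights. Second, the comparison does not extend to all convex functions, or to arbitrary independent clocks. Section~\ref{app:limits} gives a counterexample to each extension. Third, we have proved a finite population correction for the variance only. When almost the whole population is sampled and the weights are comparable, the refined bound of \citet{BenHamou2018} can be better than Corollary~\ref{cor:tails}. We do not know whether a Bernstein inequality holds with the right side of \eqref{eq:fpc} as its variance term.

\begin{thebibliography}{99}

\bibitem[Alexander(1989)]{Alexander1989}
Alexander, K.~S. (1989) A counterexample to a correlation inequality in finite sampling. \textit{Annals of Statistics}, \textbf{17}, 436--439.

\bibitem[Anari et~al.(2022)]{Anari2022}
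Anari, N., Jain, V., Koehler, F., Pham, H.~T. and Vuong, T.-D. (2022) Entropic independence: optimal mixing of down-up random walks. In \textit{Proceedings of the 54th ACM Symposium on Theory of Computing}.

\bibitem[Ben-Hamou et~al.(2018)]{BenHamou2018}
Ben-Hamou, A., Peres, Y. and Salez, J. (2018) Weighted sampling without replacement. \textit{Brazilian Journal of Probability and Statistics}, \textbf{32}, 657--669.

\bibitem[Chauvet and Ruiz-Gazen(2017)]{Chauvet2017}
Chauvet, G. and Ruiz-Gazen, A. (2017) A comparison of pivotal sampling and unequal probability sampling with replacement. \textit{Statistics and Probability Letters}, \textbf{121}, 1--5.

\bibitem[Gabler(1981)]{Gabler1981}
Gabler, S. (1981) A comparison of Sampford's sampling procedure versus unequal probability sampling with replacement. \textit{Biometrika}, \textbf{68}, 725--727.

\bibitem[Gabler(1984)]{Gabler1984}
Gabler, S. (1984) On unequal probability sampling: sufficient conditions for the superiority of sampling without replacement. \textit{Biometrika}, \textbf{71}, 171--175.

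\bibitem[Gross and Nesme(2010)]{Gross2010}
Gross, D. and Nesme, V. (2010) Note on sampling without replacing from a finite collection of matrices. arXiv:1001.2738.

\bibitem[H\'ajek(1981)]{Hajek1981}
H\'ajek, J. (1981) \textit{Sampling from a Finite Population}. New York: Marcel Dekker.

\bibitem[Hansen and Hurwitz(1943)]{Hansen1943}
Hansen, M.~H. and Hurwitz, W.~N. (1943) On the theory of sampling from finite populations. \textit{Annals of Mathematical Statistics}, \textbf{14}, 333--362.

\bibitem[Hoeffding(1963)]{Hoeffding1963}
Hoeffding, W. (1963) Probability inequalities for sums of bounded random variables. \textit{Journal of the American Statistical Association}, \textbf{58}, 13--30.

\bibitem[Horvitz and Thompson(1952)]{Horvitz1952}
Horvitz, D.~G. and Thompson, D.~J. (1952) A generalization of sampling without replacement from a finite universe. \textit{Journal of the American Statistical Association}, \textbf{47}, 663--685.

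\bibitem[Huh et~al.(2022)]{Huh2022}
Huh, J., Schr\"oter, B. and Wang, B. (2022) Correlation bounds for fields and matroids. \textit{Journal of the European Mathematical Society}, \textbf{24}, 1335--1351.

\bibitem[Kaufman et~al.(2022)]{Kaufman2022}
Kaufman, T., Kyng, R. and Sold\`a, F. (2022) Scalar and matrix Chernoff bounds from $\ell_\infty$-independence. In \textit{Proceedings of the ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem[Kyng and Song(2018)]{Kyng2018}
Kyng, R. and Song, Z. (2018) A matrix Chernoff bound for strongly Rayleigh distributions and spectral sparsifiers from a few random spanning trees. In \textit{Proceedings of the 59th IEEE Symposium on Foundations of Computer Science}.

\bibitem[Lieb(1973)]{Lieb1973}
Lieb, E.~H. (1973) Convex trace functions and the Wigner--Yanase--Dyson conjecture. \textit{Advances in Mathematics}, \textbf{11}, 267--288.

\bibitem[Lyons et~al.(2006)]{Lyons2006}
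Lyons, R., Peres, Y. and Schramm, O. (2006) Minimal spanning forests. \textit{Annals of Probability}, \textbf{34}, 1665--1692.

\bibitem[Narain(1951)]{Narain1951}
Narain, R.~D. (1951) On sampling without replacement with varying probabilities. \textit{Journal of the Indian Society of Agricultural Statistics}, \textbf{3}, 169--174.

\bibitem[Pemantle and Peres(2014)]{Pemantle2014}
Pemantle, R. and Peres, Y. (2014) Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \textit{Combinatorics, Probability and Computing}, \textbf{23}, 140--160.

\bibitem[Qualit\'e(2008)]{Qualite2008}
Qualit\'e, L. (2008) A comparison of conditional Poisson sampling versus unequal probability sampling with replacement. \textit{Journal of Statistical Planning and Inference}, \textbf{138}, 1428--1432.

\bibitem[Rao(1963)]{Rao1963}
Rao, J.~N.~K. (1963) On three procedures of unequal probability sampling without replacement. \textit{Journal of the American Statistical Association}, \textbf{58}, 202--215.

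\bibitem[Ros\'en(1972)]{Rosen1972}
Ros\'en, B. (1972) Asymptotic theory for successive sampling with varying probabilities without replacement, I and II. \textit{Annals of Mathematical Statistics}, \textbf{43}, 373--397 and 748--776.

\bibitem[Tropp(2012)]{Tropp2012}
Tropp, J.~A. (2012) User-friendly tail bounds for sums of random matrices. \textit{Foundations of Computational Mathematics}, \textbf{12}, 389--434.

\bibitem[Yates and Grundy(1953)]{Yates1953}
Yates, F. and Grundy, P.~M. (1953) Selection without replacement from within strata with probability proportional to size. \textit{Journal of the Royal Statistical Society, Series B}, \textbf{15}, 253--261.

\end{thebibliography}

\section{Appendix}

\subsection{Limits of the Comparison}\label{app:limits}
The exponential in \eqref{eq:mgf} cannot be replaced by an arbitrary convex function. Take $N=3$ and $n=2$, with weights $(W,1,1)$ and values $(0,1,-1)$, and let $W\to\infty$. The sample contains the first unit with probability tending to one, so $\E|Z|\to1$. The probabilities $\pi_i/n$ tend to $(1/2,1/4,1/4)$, so $\E|Z^*|\to3/4$.

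The exponential clocks cannot be replaced by arbitrary independent ones. Let each of $m$ units ring uniformly in $(0,1)$ with probability $1/m$, and uniformly in $(2,3)$ otherwise. Let two further units ring uniformly in $(1,2)$. Keep the first two units to ring, and let $Z$ count those from the first group. As $m\to\infty$, $Z$ converges in law to $\min(P,2)$, where $P$ is Poisson with mean one. Hence
\[
\mu\to2-3/e,\qquad \Var(Z)\to4-7/e-(2-3/e)^2>0.62,
\]
whereas $\Var(Z^*)=\mu(1-\mu/2)\le1/2$.

\subsection{Proofs}

\subsubsection{Proof of the exchange identity (Lemma~\ref{lem:exchange})}\label{pf:exchange}
\begin{proof}
We first couple the runs started at $F$ and at $F+i$. Let $\xi_1,\xi_2,\dots$ be independent draws from $U$ with probabilities proportional to $w$. To generate a run from a given flat, scan this sequence and accept each term that lies outside the current flat, updating the flat after each acceptance. The accepted terms have the law of the greedy design.

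Use the same sequence for both runs, and put $G_m=\cl(F\cup\{\xi_1,\dots,\xi_m\})$. After $m$ terms, the first run is at $G_m$ and the second is at $G_m+i$. Let $m^*$ be the first $m$ with $i\in G_m$, which is finite almost surely. There are three cases.
\begin{enumerate}
\item Let $m<m^*$. If the second run accepts $\xi_m$, so does the first. If only the first accepted it, then $\xi_m\in(G_{m-1}+i)\setminus G_{m-1}$. By \eqref{eq:exchange} we would have $G_m=G_{m-1}+i\ni i$, contradicting $m<m^*$. The runs therefore agree.
\item Let $m=m^*$. Since $G_m\ne G_{m-1}$, the first run accepts $\xi_m$. Since $i\in(G_{m-1}+\xi_m)\setminus G_{m-1}$, \eqref{eq:exchange} gives $G_{m-1}+i=G_m\ni\xi_m$. The second run rejects $\xi_m$.
\item Let $m>m^*$. Then $G_{m-1}+i=G_{m-1}$, and the runs agree.
\end{enumerate}
The second sample is thus the first sample with $\xi_{m^*}$ removed. Moreover $L(i)=G_{m^*}\setminus G_{m^*-1}$, so $\xi_{m^*}$ is the draw of the first run that lies in $L(i)$. Taking expectations,
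\begin{equation}\label{eq:removed}
\sum_j\pi_j^{F+i}b_j=\sum_j\pi_j^Fb_j-\E\,b_{\xi_{m^*}} .
\end{equation}

Now condition on the chain of flats $F=F_0\subset F_1\subset\dots\subset F_r=U$ visited by the first run. By \eqref{eq:exchange}, a sequence of draws $(i_1,\dots,i_r)$ produces this chain if and only if $i_k\in L_k$ for every $k$. Such a sequence has probability
\[
\prod_{k=1}^r\frac{w_{i_k}}{w(U\setminus F_{k-1})},
\]
and the denominators depend only on the chain. Given the chain, the $k$th draw is therefore distributed on $L_k$ in proportion to $w$. The chain also determines $L(i)$, so the conditional mean of $b_{\xi_{m^*}}$ is $\bar b(L(i))$. Substituting in \eqref{eq:removed} proves \eqref{eq:identity}.
\end{proof}

\subsubsection{Proof of efficiency (Theorem~\ref{thm:variance})}\label{pf:variance}
\begin{proof}
Consider the martingale
\[
M_k=\E(Z\mid I_1,\dots,I_k)=\sum_{l\le k}a_{I_l}+\sum_j\pi_j^{F_k}a_j .
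\]
On the event $\{F_{k-1}=F,\ I_k=i\}$, Lemma~\ref{lem:exchange} gives
\[
M_k-M_{k-1}=\E_F\big[a_i-\bar a(L(i))\big].
\]

Let $L^*$ denote the last layer of a run. By \eqref{eq:layers}, all other layers are singletons, and on them $a_i-\bar a(L(i))=0$. Fix $c\in\mathbb{R}$. On $\{F_{k-1}=F\}$,
\begin{align*}
\E\big[(M_k-M_{k-1})^2\mid I_1,\dots,I_{k-1}\big]
&\le\E_F\sum_{i\in L^*}p_i^F\{a_i-\bar a(L^*)\}^2\\
&\le\sum_{i\notin F}p_i^F\,\PP_F(i\in L^*)\,(a_i-c)^2 .
\end{align*}
The first line is Jensen's inequality. The second holds because $p^F$ is proportional to $w$, so $\bar a(L^*)$ minimizes the weighted sum of squares over $L^*$.

Define the cumulative hazard of unit $i$ by
\[
\Lambda_i=\sum_{k=1}^n\ic{i\notin F_{k-1}}\frac{w_i}{w(U\setminus F_{k-1})}.
\]
Summing over $k$ and using the Markov property of $(F_k)$, we obtain
\begin{equation}\label{eq:hazard}
\Var(Z)\le\sum_i\E\big[\Lambda_i\,\ic{i\in L_n}\big](a_i-c)^2 .
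\end{equation}
We have $\E\Lambda_i=\sum_k\PP(I_k=i)=\pi_i$. The event $D_i=\{i\notin L_n\}$ says that $i$ is among the first $n-1$ draws, so $\PP(D_i)=\pi_i^-<1$. It remains to show that $\E[\Lambda_i\mathbb{I}_{D_i}]\ge g(\pi_i^-)$.

Generate the sample by independent exponential clocks $T_j$ with rates $w_j$. Given the order in which they ring, the waiting time between rings $k-1$ and $k$ has mean $1/w(U\setminus F_{k-1})$, for $k\le n$. On $D_i$, the conditional mean of $w_iT_i$ given the order is therefore $\Lambda_i$. Hence
\[
\E[\Lambda_i\mathbb{I}_{D_i}]=\E[w_iT_i\,\mathbb{I}_{D_i}].
\]
The variable $w_iT_i$ is standard exponential. With $x=\pi_i^-$ and $t=-\log(1-x)$,
\[
\E[w_iT_i\,\mathbb{I}_{D_i}]\ge tx-\E(t-w_iT_i)_+=tx-(t-x)=g(x).
\]
Together with \eqref{eq:hazard}, this proves \eqref{eq:fpc}. For \eqref{eq:gain}, take $c=\mu/n$, use \eqref{eq:vstar}, and note that $g(x)=\int_0^x-\log(1-u)\,du\ge x^2/2$.
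\end{proof}

\subsubsection{Proof of the exponential comparison (Theorem~\ref{thm:main})}\label{pf:main}
We use two known facts about Hermitian matrices.
\begin{enumerate}
\item[(a)] The map $X\mapsto\tr e^X$ is convex, and $X\preceq Y$ implies $\tr e^X\le\tr e^Y$.
\item[(b)] For fixed $K$, the map $X\mapsto\tr\exp(K+\log X)$ is concave on positive definite matrices \citep[Theorem~6]{Lieb1973}.
\end{enumerate}
Both are elementary for $d=1$, which is the only case needed for \eqref{eq:mgf}.

\begin{proof}
Put $B_j=e^{A_j}-\Id$. We show, by induction on $|U\setminus F|$, that for every flat $F$ and every $H$,
\begin{equation}\label{eq:induction}
\E_F\tr\exp\Big(H+\sum_{j\in S}A_j\Big)\le\tr e^{K},
\qquad K=H+\sum_j\pi_j^FB_j .
\end{equation}
If $F=U$, both sides equal $\tr e^H$. Otherwise, condition on the first draw $i$, and apply the induction hypothesis to the flat $F+i$ and the matrix $H+A_i$. This gives
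\begin{align}
\E_F\tr\exp\Big(H+\sum_{j\in S}A_j\Big)
&\le\sum_{i\notin F}p_i^F\tr\exp\Big(H+A_i+\sum_j\pi_j^{F+i}B_j\Big)\nonumber\\
&=\sum_{i\notin F}p_i^F\tr\exp\Big(K+A_i-\E_F\big[\bar B(L(i))\big]\Big)\nonumber\\
&\le\E_F\sum_{i\notin F}p_i^F\tr\exp\big(K+A_i-\bar B(L(i))\big).\label{eq:jensen}
\end{align}
The equality is Lemma~\ref{lem:exchange}, and the last line uses the convexity in (a). In that line $i$ is only a summation index, and the expectation is over the partition into layers.

Fix the partition and one of its layers $L$. The $w$-weighted average of $e^{A_i}$ over $L$ is $\Id+\bar B(L)$. By (b), applied with the fixed matrix $K-\bar B(L)$,
\[
\sum_{i\in L}\frac{w_i}{w(L)}\tr\exp\big(K-\bar B(L)+A_i\big)
\le\tr\exp\big(K-\bar B(L)+\log\{\Id+\bar B(L)\}\big).
\]
Since $\log(\Id+X)\preceq X$ whenever $\Id+X\succ0$, the monotonicity in (a) bounds the right side by $\tr e^K$. Multiply by $w(L)/w(U\setminus F)$ and sum over the layers. These factors sum to one, so \eqref{eq:jensen} is at most $\tr e^K$. This completes the induction, and taking $F=\cl(\emptyset)$ in \eqref{eq:induction} gives \eqref{eq:trace}.

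For \eqref{eq:mgf}, let $\rho=n^{-1}\sum_i\pi_ie^{\theta a_i}$. Apply \eqref{eq:trace} with $d=1$, $H=0$ and $A_i=\theta a_i-\log\rho$. Since $|S|=n$ and $\sum_i\pi_i=n$,
\[
\rho^{-n}\,\E e^{\theta Z}\le\exp\Big\{\sum_i\pi_i\big(e^{\theta a_i}/\rho-1\big)\Big\}=1 .\qedhere
\]
\end{proof}

\subsubsection{Proof of the tail bounds (Corollary~\ref{cor:tails})}
\begin{proof}
These are the usual deductions from an exponential moment bound, as in \citet{Hoeffding1963} and \citet{Tropp2012}.

For part 1, convexity gives $e^{\theta a_i}\le1-a_i+a_ie^\theta$. By \eqref{eq:mgf},
\[
\E e^{\theta Z}\le\{1-\mu/n+(\mu/n)e^\theta\}^n\qquad\text{for all }\theta\in\mathbb{R}.
\]
Markov's inequality, optimized over $\theta\ge0$ or over $\theta\le0$, gives the two bounds.

For part 2, put $Y_i=X_i-M/n$. Then $\sum_i\pi_iY_i=0$ and $\sum_{i\in S}Y_i=\sum_{i\in S}X_i-M$. If $\sigma^2=0$, this sum vanishes almost surely, so assume $\sigma^2>0$. For $0<\theta<3/R$, the exponential series gives
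\[
e^{\theta Y_i}-\Id\preceq\theta Y_i+\frac{\theta^2Y_i^2}{2(1-\theta R/3)} .
\]
By \eqref{eq:trace}, fact (a) and Markov's inequality,
\[
\PP\Big\{\lambda_{\max}\Big(\sum_{i\in S}Y_i\Big)\ge t\Big\}
\le d\exp\Big\{-\theta t+\frac{\theta^2\sigma^2}{2(1-\theta R/3)}\Big\}.
\]
Take $\theta=t/(\sigma^2+Rt/3)$, and repeat the argument with $-Y_i$.

For part 3, convexity on $[0,R]$ gives $e^{\theta X_i}-\Id\preceq(e^{\theta R}-1)X_i/R$ for every real $\theta$. By \eqref{eq:trace} and fact (a),
\[
\E\tr\exp\Big(\theta\sum_{i\in S}X_i\Big)\le d\exp\{(e^{\theta R}-1)\nu/R\},
\]
where $\nu=\mu_{\max}$ for $\theta>0$ and $\nu=\mu_{\min}$ for $\theta<0$. On the two events in the statement, the trace is at least $e^{\theta(1\pm\epsilon)\nu}$ for the corresponding sign of $\theta$. Markov's inequality with $\theta=R^{-1}\log(1\pm\epsilon)$ finishes the proof.
\end{proof}

\subsubsection{Proof of the spanning tree bounds (Corollary~\ref{cor:mst})}\label{pf:mst}
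\begin{proof}
The sums $Z$ and $Z^*$ have the same mean. Expanding \eqref{eq:mgf} to second order at $\theta=0$ therefore gives, for every greedy design,
\begin{equation}\label{eq:general-variance}
\Var(Z)\le\sum_i\pi_ia_i^2-\frac1n\Big(\sum_i\pi_ia_i\Big)^2 .
\end{equation}
The choice $a_i=\ic{i\in C}$ gives the variance bound. The tail bound is part 3 of Corollary~\ref{cor:tails} with $d=R=1$, together with $h(\pm\epsilon)\ge\epsilon^2/3$.

Finally, \eqref{eq:general-variance} can be rewritten as
\[
\sum_{i\ne j}\PP(i,j\in S)\,a_ia_j\le\Big(1-\frac1n\Big)\Big(\sum_i\pi_ia_i\Big)^2 .
\]
Take $a_e=1/\pi_e$, $a_f=1/\pi_f$ and all other values zero. The left side is $2\PP(e,f\in S)/(\pi_e\pi_f)$ and the right side is $4(1-1/n)$, which proves \eqref{eq:pair}.
\end{proof}

\end{document}
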